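\documentclass[letter,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Condition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Meeting the Random-Coding Bound on Non-Binary List Channels with Generalized Reed--Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reeves and Pfister proved that generalized Reed--Muller (GRM) codes achieve capacity on non-binary channels with affine symmetry. This paper determines their finite-length performance on list channels, where the output narrows the input down to between $2$ and $q-1$ equally likely values. Up to a negligible term, the block-error probability obeys the union bound for random codes. GRM codes are therefore optimal to within a bounded number of information symbols, and they attain the normal approximation. The result comes from a theorem on all doubly transitive codes, including binary ones: up to a factor $1+O(e^{-\sqrt N})$, the weight enumerator is determined by the low-weight words of the code and of its dual.
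\end{abstract}

\section{Introduction}

Generalized Reed--Muller (GRM) codes~\cite{KLP68} consist of the evaluations of low-degree polynomials on $\F_q^m$. Their binary versions achieve capacity on the erasure channel~\cite{Kudekar} and on all binary memoryless symmetric channels~\cite{RP21,AS23}. For non-binary channels, capacity was established under symbol error by Reeves and Pfister~\cite{RP23} and under block error by Pfister~\cite{Pf26}.

On noisy channels, these proofs need a gap to capacity of order at least $1/\sqrt{\log N}$, where $N$ is the blocklength. Random codes need a gap of order $1/\sqrt N$, or $1/N$ if the dispersion is zero~\cite{PPV}. We show that, on a class of non-binary channels, GRM codes match random codes.

The main result follows. Here $\imath$ is the information density of $N$ channel uses with uniform inputs, and the other terms are defined in Sections~\ref{sec:channels} and~\ref{sec:codes}.

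\begin{theorem}\label{thm:main}
Fix a prime power $q\ge3$ and $\delta>0$. There is a $\zeta>0$ such that the following holds for all large $N$. Let $\cC\subseteq\F_q^N$ be a doubly transitive linear code of dimension $K\in[\delta N,(1-\delta)N]$, used with affine symmetrization on any list channel. Then its block-error probability $P_B$ under MAP decoding satisfies
\begin{equation}\label{eq:main}
\E\big[(1-q^{\imath-K})^+\big]\le P_B\le \E\big[\min\{1,q^{K-\imath}\}\big]+\eta+e^{-\sqrt N},
\end{equation}
where $\eta$ is the sum of $(1-1/q)^{|\bc|}$ over the nonzero words $\bc\in\cC$ of weight at most $N^{1-\zeta}$, plus the same sum for $\cC^\perp$. If $\cC$ is a GRM code, then $\eta\le e^{-N^{1/3}}$.
\end{theorem}

The expectation on the right is the random-coding union bound~\cite{PPV} for this channel. The lower bound holds for every code with $q^K$ words. Comparing the two shows that every code with $2k$ more information symbols than the GRM code has error probability at least $P_B-2q^{-k}-o(1)$. The bounds are uniform in the channel, which may therefore depend on $N$.

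\begin{cor}\label{cor:normal}
In Theorem~\ref{thm:main}, let $\cC$ be a GRM code, and let $NC$ and $NV$ be the mean and variance of $\imath$. If $V=0$, then $P_B\le q^{K-NC}+2e^{-N^{1/3}}$. If $V>0$ and $Q$ is the Gaussian tail function, then
\[
P_B=Q\Big(\frac{NC-K}{\sqrt{NV}}\Big)+O\Big(\frac1{\sqrt{NV}}\Big).
\]
\end{cor}

The same proof gives a structure theorem over every finite field. Let $A(\lambda)=\sum_{\bc\in\cC}\lambda^{|\bc|}$. Let $A_\circ(\lambda)$ be the part of this sum from words of weight at most $N^{1-\zeta}$, and define $A^\perp_\circ$ likewise for $\cC^\perp$.

\begin{theorem}\label{thm:enum}
Fix a prime power $q\ge2$ and $\delta>0$. There is a $\zeta>0$ such that every doubly transitive linear code of dimension $K\in[\delta N,(1-\delta)N]$ satisfies, uniformly in $\lambda\in[0,1]$,
\[
A(\lambda)=\big(1+O(e^{-\sqrt N})\big)\Big[A_\circ(\lambda)+\frac{(1+(q-1)\lambda)^N}{q^{N-K}}\,A_\circ^\perp\Big(\frac{1-\lambda}{1+(q-1)\lambda}\Big)\Big].
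\]
\end{theorem}

\begin{cor}\label{cor:enum}
For GRM codes of rate in $[\delta,1-\delta]$, uniformly in $\lambda\in[0,1]$,
\[
A(\lambda)=\big(1+O(e^{-N^{1/3}})\big)\big[1+q^{K-N}(1+(q-1)\lambda)^N\big].
\]
In particular, for $q$-ary symmetric noise with collision entropy $H_2$ per symbol, the $\chi^2$-divergence of the syndrome from uniform is $(1+o(1))q^{N-K-NH_2}+O(e^{-N^{1/3}})$.
\end{cor}

The bracket is asymptotically the mean weight enumerator of a random linear code. For $q=2$, the last statement says that a fixed Reed--Muller matrix extracts randomness from biased coins with the entropy loss of the leftover hash lemma.

These results fall short of a finite-length theory for all channels. Theorem~\ref{thm:main} does not cover the erasure channel, or channels with non-uniform posteriors such as the binary symmetric channel. We also do not prove that $\eta$ is small for every doubly transitive code.

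The proof studies the logarithm of a multivariate weight enumerator. In suitable coordinates, its Laplacian measures how many positions are undecided between being recoverable and unrecoverable. Randomizing the coordinates increases the function at a rate given by this Laplacian, and the randomization ends at the erasure channel, where the function is known to be small. So few positions are undecided. If recoverable and unrecoverable positions coexisted, the recoverable ones would form a set of nearly minimal rank, which double transitivity forbids. This gives an estimate throughout a small cube around the critical point. A change of measure then shows that words of intermediate weight are exponentially negligible.

\subsubsection*{Comparison with prior work}
Hassani et al.~\cite{Hassani} showed that the block-error transition of binary Reed--Muller codes on the erasure and binary symmetric channels has width $N^{-1/2+o(1)}$, without locating it to that accuracy. For the binary erasure channel, a gap to capacity of $N^{-1/2+o(1)}$ was recently obtained in~\cite{BEC26}. Theorem~\ref{thm:main} concerns different channels, and it determines the rate to accuracy $O(1/N)$.

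The closest work on weight enumerators is Samorodnitsky's comparison with the erasure channel~\cite{Sam}, its application to doubly transitive codes~\cite{HSS}, and its non-binary extension~\cite{AHO}. Applications to smoothing appear in~\cite{PB}. The convexity in Lemma~\ref{lem:basic} is the one-coordinate form of this comparison. At the critical value of $\lambda$, the comparison determines $A(\lambda)$ up to a factor $e^{o(N)}$. It cannot do better than $e^{\Omega(\sqrt N)}$ for any code, because the number of erasures fluctuates.

Several tools are borrowed. The starting estimate is the argument of~\cite{Kudekar}. Lemma~\ref{lem:iso} is a variant of inequalities of Talagrand~\cite{Tal} and Eldan and Gross~\cite{EG}, proved by Ledoux's semigroup method~\cite{Led}. The grouping of sets in Lemma~\ref{lem:cut} underlies the convolution formula for the Tutte polynomial~\cite{KRS}. Lemma~\ref{lem:gap} uses the Edwards--Sokal coupling~\cite{ES}, and Lemma~\ref{lem:light} adapts the derivative method of~\cite{KLP12,ASW}. Theorem~\ref{thm:enum} has the form of the two-phase formula for first-order transitions in lattice models~\cite{BK}.

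\subsubsection*{Notation}
We write $[N]=\{0,\dots,N-1\}$ and $a^+=\max\{a,0\}$. For a word $\bc$, $|\bc|$ is its Hamming weight. For $\bx\in[0,1]^N$, we put $x(F)=\sum_{j\in F}x_j$ and $|\bx|=x([N])$. Information is measured in base $q$. The constants in $O(\cdot)$, $\lesssim$ and $\gtrsim$ depend only on $q$ and $\delta$, as does the meaning of ``large $N$''. The letter $\kappa$ denotes a small positive constant of this kind, which may change between uses.

\section{Channels}\label{sec:channels}

\subsection{List Channels}

\begin{definition}[List Channel]
A memoryless channel with input alphabet $\F_q$ is a \emph{list channel} if, for a uniform input, the posterior is almost surely uniform on a set $L$ with $2\le|L|\le q-1$.
\end{definition}

Since $L$ is a sufficient statistic, we regard it as the output. One example is the noisy typewriter, or more generally additive noise that is uniform on a set of size between $2$ and $q-1$. Another is a channel that reveals some, but not all, of the digits of a symbol in an extension field. Mixtures with the component known to the receiver are again list channels.

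\subsection{Affine Symmetrization}

As in~\cite{RP23}, the symbol $c_j$ is sent as $a_jc_j+b_j$, where the pairs $(a_j,b_j)\in\F_q^*\times\F_q$ are independent, uniform, and known to the receiver. If the channel already has affine symmetry, this produces an equivalent channel and can be omitted.

If $L_j$ is the $j$-th output, its information density is $x_j=1-\log_q|L_j|$. The $x_j$ are i.i.d., and $\imath=|\bx|$. We call any vector $\bx\in[0,1]^N$ a \emph{profile} and define
\[
\lambda(x)=\frac{q^{1-x}-1}{q-1},\qquad
\lambda_{\bx}(\bc)=\prod_{j:\,c_j\ne0}\lambda(x_j),\qquad
Z(\bx)=\sum_{\bc\in\cC}\lambda_{\bx}(\bc).
\]

\begin{lemma}\label{lem:channel}
Every code with $q^K$ words has $P_B\ge\E[(1-q^{\imath-K})^+]$. Every linear code has $P_B\le\E[\min\{1,Z(\bx)-1\}]$.
\end{lemma}

\section{Codes}\label{sec:codes}

\subsection{Rank and Symmetry}

Let $\cC\subseteq\F_q^N$ be linear, with dimension $K$ and rate $R=K/N$. It is \emph{doubly transitive} if the coordinate permutations that preserve it act transitively on ordered pairs of distinct positions. For $S\subseteq[N]$, let $\rk(S)$ be the rank of the columns of a generator matrix indexed by $S$. We use standard terms and facts about the matroid of these columns~\cite{Oxley}.

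\begin{lemma}\label{lem:rank}
If $\cC$ is doubly transitive and $N\ge3$, then every $S\subseteq[N]$ satisfies
\[
\rk(S)-R|S|\ge\frac{R(1-R)}{6\ln N}\min\{|S|,N-|S|\}.
\]
\end{lemma}

\subsection{The Random-Cluster Measure}

Give each set $S\subseteq[N]$ the weight
\[
w_{\bx}(S)=q^{K-\rk(S)}\prod_{j\in S}(1-\lambda(x_j))\prod_{j\notin S}\lambda(x_j),
\]
and let $\mu_{\bx}$ be the proportional probability measure. A position $j$ is \emph{free} for $S$ if $\rk(S\cup\{j\})>\rk(S\setminus\{j\})$. Let $\pi_j(\bx)$ be the $\mu_{\bx}$-probability of this event, and put
\[
\bar\pi=\frac1N\sum_j\pi_j,\qquad J=\sum_j\pi_j(1-\pi_j),\qquad
\Phi=\log_qZ,\qquad D(\bx)=\Phi(\bx)-(K-|\bx|)^+.
\]
A superscript $\perp$ denotes the same quantity for the dual code.

\begin{lemma}\label{lem:basic}
The following hold for every linear code.
\begin{enumerate}[(i)]
\item $Z(\bx)=\sum_Sw_{\bx}(S)$ and $w_{\bx}(S)=q^{K-|\bx|}w^\perp_{\one-\bx}(S^c)$. Hence $Z(\bx)=q^{K-|\bx|}Z^\perp(\one-\bx)$ and $D(\bx)=D^\perp(\one-\bx)$.
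\item $\partial_j\Phi=-\pi_j$ and $\partial_j^2\Phi=(\ln q)\,\pi_j(1-\pi_j)$. Changing $x_j$ changes each of $\pi_j$ and $1-\pi_j$ by a factor of at most $q$.
\item Each $\pi_j$ is nonincreasing in every coordinate.
\item $\Phi(\bx)\ge K-\rk(F^c)-x(F)$ for every $F\subseteq[N]$. In particular, $D\ge0$.
\end{enumerate}
\end{lemma}

\subsection{Generalized Reed--Muller Codes}

The code $\mathrm{RM}_q(r,m)$ has length $N=q^m$ and consists of the functions on $\F_q^m$ given by polynomials of degree at most $r$. It is doubly transitive, its dual is $\mathrm{RM}_q(m(q-1)-r-1,m)$, and its minimum distance is at least $q^{m-\lceil r/(q-1)\rceil}$~\cite{KLP68,DGM}.

\begin{lemma}\label{lem:light}
Fix $q$, $\delta>0$, $\zeta>0$ and $\lambda_0\in(0,1)$. For all sufficiently large $m$, every GRM code of rate at most $1-\delta$ satisfies $\sum_{0<|\bc|\le N^{1-\zeta}}\lambda_0^{|\bc|}\le e^{-N^{2/5}}$.
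\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{The Weight Enumerator Near the Critical Point}

The lemmas of this subsection assume the following.

\begin{assumption}[Code]
The code $\cC$ is doubly transitive, $R\in[\delta,1-\delta]$ with $0<\delta\le1/4$, and $N$ is large.
\end{assumption}

A profile is \emph{soft} if its entries lie in $[\delta^2/4,1-\delta^2/4]$. The first estimate is polynomially accurate and holds on average.

\begin{lemma}\label{lem:poly}
There is a $\gamma\in(0,1/10]$, depending only on $q$ and $\delta$, such that every soft profile with i.i.d.\ entries of mean $t$ satisfies
\[
\E\,\Phi(\bx)\le(K-tN)^++N^{1-2\gamma}.
\]
\end{lemma}

Fix this $\gamma$ and set
\[
\zeta=\gamma/8,\qquad\epsilon=N^{-\zeta},\qquad\omega=N^{-\gamma/4},\qquad\sigma_0=(\ln N)^{-2}.
\]
A word is \emph{light} if its weight is at most $\epsilon N$. Let $Z_\circ$ be the part of $Z$ that comes from light words.

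\begin{definition}[Balanced Profile]
Let $\bs$ be uniform on $\{\pm1\}^N$, and put $\tilde{\bx}=R\one+(1+\delta^2/2)(\bx-R\one)$. A profile $\bx\in[\delta^2,1-\delta^2]^N$ is \emph{balanced} if each of
\[
\big||\bx|-K\big|,\qquad\Phi(\tilde{\bx}),\qquad\E_{\bs}\Phi(\bx+\sigma_0\bs)
\]
is at most $N^{1-\gamma}$.
\end{definition}

The next lemma shows that Lemma~\ref{lem:basic}(iv) is nearly tight when $J$ is small.

\begin{lemma}\label{lem:cut}
For every soft profile $\bx$, there is a set $F$ with $\big||F|-N\bar\pi\big|\le6J$ and
\[
\Phi(\bx)\le K-\rk(F^c)-x(F)+O(1+J\ln N).
\]
\end{lemma}

Together with Lemma~\ref{lem:rank}, this controls every profile near a balanced one.

\begin{lemma}\label{lem:cube}
If $\bx$ is balanced and $\|\bx'-\bx\|_\infty\le\omega$, then $D(\bx')\lesssim N^{1-\gamma}$.
\end{lemma}

The Lipschitz property of $\Phi$ would only give $\omega N$ here. The bound obtained is much smaller than $\omega^2N$, which is what the change of measure in the next lemma needs. Define the normalized weight
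\[
\theta_{\bx}(\bc)=\frac1N\sum_{j:\,c_j\ne0}\frac1{1-q^{x_j-1}}.
\]
For soft $\bx$, we have $|\bc|/N\le\theta_{\bx}(\bc)\lesssim|\bc|/N$.

\begin{lemma}\label{lem:gap}
If $\bx$ is balanced, then
\begin{gather}
\sum_{\bc\in\cC:\ \epsilon\le\theta_{\bx}(\bc)\le1-\epsilon}\lambda_{\bx}(\bc)\le\exp(-N^{1-7\gamma/8}),\label{eq:gap}\\
\big|Z(\bx)-Z_\circ(\bx)-q^{K-|\bx|}Z_\circ^\perp(\one-\bx)\big|\le\exp(-N^{1-\gamma}).\label{eq:two}
\end{gather}
\end{lemma}

The last lemma connects these estimates to random profiles.

\begin{lemma}\label{lem:iid}
Let $\bx$ be a profile with i.i.d.\ entries of mean $t$. Each of the following holds with probability at least $1-e^{-2\sqrt N}$.
\begin{enumerate}[(i)]
\item If $|t-R|\le N^{-\gamma}/4$ and the entries lie in $[\delta^2,1-\delta^2]$, then $\bx$ is balanced.
\item If $t>R+N^{-\gamma}/4$ and the entries of $(R/t)\bx$ lie in $[\delta^2,1-\delta^2]$, then $Z(\bx)-Z_\circ(\bx)\le e^{-2\sqrt N}$.
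\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound is part of Lemma~\ref{lem:channel}. For the upper bound, decrease $\delta$ so that every possible value of $x_j$ lies in $[\delta,1-\delta]$, and let $C=\E x_j$.

If $C<R-N^{-\gamma}/4$, then Hoeffding's inequality gives $\PP[\imath>K]\le e^{-\sqrt N}$, and the right side of~\eqref{eq:main} is at least one. Otherwise, Lemma~\ref{lem:iid} and~\eqref{eq:two} show that, with probability at least $1-e^{-2\sqrt N}$,
\[
Z(\bx)-1\le\big(Z_\circ(\bx)-1\big)+q^{K-\imath}Z_\circ^\perp(\one-\bx)+e^{-2\sqrt N}.
\]
Both $\lambda(x_j)=(|L_j|-1)/(q-1)$ and $\lambda(1-x_j)=(q/|L_j|-1)/(q-1)$ are at most $1-1/q$. Therefore $(Z_\circ(\bx)-1)+(Z^\perp_\circ(\one-\bx)-1)\le\eta$. On the event above, this gives
\[
\min\{1,Z(\bx)-1\}\le\min\{1,q^{K-\imath}\}+\eta+e^{-2\sqrt N},
\]
and Lemma~\ref{lem:channel} yields~\eqref{eq:main}. For GRM codes, Lemma~\ref{lem:light} applied to $\cC$ and $\cC^\perp$ bounds $\eta$. \qed

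\subsection{Proof of Theorem~\ref{thm:enum}}

Write $\lambda=\lambda(t)$. Then $A(\lambda)=Z(t\one)$, and the bracket in the theorem equals $Z_\circ(t\one)+q^{K-tN}Z_\circ^\perp((1-t)\one)$. By Lemma~\ref{lem:basic}(i), we may assume $t\ge R$. The bracket is at least one, so an additive error bound suffices. Lemma~\ref{lem:iid} applies to constant profiles, for which its conclusions are deterministic.

If $t\le R+N^{-\gamma}/4$, the claim is~\eqref{eq:two}. For larger $t$, Lemma~\ref{lem:iid}(ii) leaves only the dual term to bound. We have $\lambda(1-t)/\lambda(1-R)\le e^{O(t-R)}$, and Lemma~\ref{lem:poly} gives $Z^\perp((1-R)\one)=Z(R\one)\le q^{N^{1-2\gamma}}$. Hence
\[
q^{K-tN}Z_\circ^\perp((1-t)\one)\le q^{-(t-R)N}e^{O(\epsilon(t-R)N)}q^{N^{1-2\gamma}}\le e^{-\sqrt N}.
\]
This completes the proof. \qed

\subsection{Proofs of Corollaries~\ref{cor:normal} and~\ref{cor:enum}}

In Corollary~\ref{cor:normal}, the case $V=0$ is immediate. If $V>0$, the Berry--Esseen theorem for summands in $[0,1]$ approximates the distribution function of $\imath$ with error $O(1/\sqrt{NV})$. In particular, every unit interval has probability $O(1/\sqrt{NV})$. Both expectations in~\eqref{eq:main} differ from $\PP[\imath\le K]$ by at most $\E q^{-|\imath-K|}=O(1/\sqrt{NV})$.

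In Corollary~\ref{cor:enum}, we may again take $\lambda=\lambda(t)$ with $t\ge R$. If $t\le R+\delta/2$, Lemma~\ref{lem:light} shows that both light sums in Theorem~\ref{thm:enum} are $1+O(e^{-N^{2/5}})$. For larger $t$, the same holds for $A_\circ$, while $q^{K-tN}\le q^{-\delta N/2}$ and there are only $e^{o(N)}$ light words. This proves the formula. For the last statement, let $\rho$ be the common nontrivial Fourier coefficient of the noise. By Parseval's identity, the divergence is $A^\perp(\rho^2)-1$ and $1+(q-1)\rho^2=q^{1-H_2}$. Now apply the formula to $\cC^\perp$. \qed

\appendices

\section{Generalized Reed--Muller Codes}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Constants in this proof may also depend on $\zeta$ and $\lambda_0$. The rate of $\mathrm{RM}_q(r,m)$ is the probability that a sum of $m$ independent uniform elements of $\{0,\dots,q-1\}$ is at most $r$. Hence $r\le(q-1)m/2+O(\sqrt m)$, and the minimum distance $d$ is at least $N^{1/2-o(1)}$.

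Let $d\le w\le N^{1-\zeta}$, and let $k$ be the largest integer with $q^kw\le N/4$. Then $k\ge\zeta m-O(1)$ and $q^{m-k}\le4qw$. For a codeword $f$ of weight $w$ and $\bm a\in(\F_q^m)^k$, define
\[
f_{\bm a}(v)=\sum_{t\in\F_q^k}f(v+t_1a_1+\dots+t_ka_k).
\]
If $\bm a$ is uniform, each point with $t\ne0$ is uniform, so $f_{\bm a}(v)=f(v)$ with probability at least $3/4$. By Hoeffding's inequality and a union bound over $v$, the word $f$ is the pointwise majority of $O(m)$ functions $f_{\bm a}$.

We now count these functions. If the $a_i$ are linearly dependent, then $f_{\bm a}=0$. Otherwise, $f_{\bm a}$ is constant on the cosets of their span. Its degree is at most $r-k(q-1)$, because $\sum_{t\in\F_q}t^e=0$ for $0\le e<q-1$. So, given $\bm a$, it lies in a copy of $\mathrm{RM}_q(r-k(q-1),m-k)$. This order is below $(q-1)(m-k)/2$ by at least $\kappa m$, so Hoeffding's inequality bounds the dimension by $q^{m-k}N^{-\kappa}$.

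The number of codewords of weight $w$ is therefore at most $\exp(O(m^3+mwN^{-\kappa}))=e^{o(w)}$. Summing over $w\ge d$ gives a total of at most $e^{-\kappa d}$.
\end{proof}

\section{Proofs of Results in Sections~\ref{sec:channels} and~\ref{sec:codes}}

\begin{proof}[Proof of Lemma~\ref{lem:channel}]
Let $P$ be the law of the output lists under i.i.d.\ uniform inputs. The channel inputs $U_j=a_jc_j+b_j$ are i.i.d.\ uniform and independent of the multipliers. Thus the lists have law $P$. Given any input, an output $\bm L$ with profile $\bx$ has probability at most $q^{|\bx|}P(\bm L)$. Summing over the outputs with a given profile shows that decoding succeeds with conditional probability at most $q^{|\bx|-K}$. This proves the lower bound.

Now let $\bc$ be sent. The word $\bc+\bm e$ is compatible with the output exactly when $U_j+a_je_j\in L_j$ for all $j$. Given the inputs and the lists, this has probability $\prod_{j:e_j\ne0}(|L_j|-1)/(q-1)=\lambda_{\bx}(\bm e)$. A union bound over nonzero $\bm e\in\cC$ proves the upper bound.
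\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $a=\min\{|S|,N-|S|\}$. We may assume $a\ge1$. Put $k=\lceil2(N/a)\ln N\rceil\le3(N/a)\ln N$, and let $S_1,\dots,S_k$ be the images of $S$ under independent uniform automorphisms. By double transitivity, each $S_i$ separates a given pair of positions with probability at least $a/N$. So, with probability at least $1/2$, every pair is separated by some $S_i$.

Let $\mathcal B_0$ be the family of bases of the column matroid. Let $\mathcal B_i$ consist of the members of $\mathcal B_{i-1}$ that have the largest intersection with $S_i$. This is again the family of bases of a matroid, namely the direct sum of the restriction to $S_i$ and the contraction by $S_i$.

Let $B_0$ be the image of a fixed basis under another independent uniform automorphism. It contains each position with probability $R$. Given $B_{i-1}\in\mathcal B_{i-1}$, work in the matroid $\mathcal B_{i-1}$: extend $B_{i-1}\cap S_i$ to a basis of $S_i$, and complete it with elements of $B_{i-1}$. This gives $B_i\in\mathcal B_i$ with
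\[
|B_{i-1}\setminus B_i|\le\rk(S)-|B_{i-1}\cap S_i|.
\]
Since $S_i$ is independent of $B_{i-1}$, the right side has mean $\rk(S)-R|S|$. Therefore $\E|B_0\setminus B_k|\le k(\rk(S)-R|S|)$.

If $\mathcal B_k$ has two members, it has two that differ by a single exchange. They meet each $S_i$ in the same number of points, so the exchanged pair is never separated. Thus, when all pairs are separated, $B_k$ is determined by $S_1,\dots,S_k$. In that case $|B_0\setminus B_k|$ has conditional mean $R(N-K)$. It follows that $k(\rk(S)-R|S|)\ge R(1-R)N/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Let $S$ contain each $j$ independently with probability $1-\lambda(x_j)$. A word $\bc$ vanishes on $S$ with probability $\lambda_{\bx}(\bc)$, and exactly $q^{K-\rk(S)}$ codewords vanish on $S$. This gives the first identity. The second holds because $q^{|S|-\rk(S)}$ dual words vanish on $S^c$ and
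\begin{equation}\label{eq:dual}
\lambda(1-x)=q^{x-1}(1-\lambda(x)),\qquad1-\lambda(1-x)=q^x\lambda(x).
\end{equation}

(ii) Whether $j$ is free does not depend on whether $j\in S$. Summing over the two possibilities gives the factor $1+(q-1)\lambda(x_j)=q^{1-x_j}$ if $j$ is free, and the factor $1$ otherwise. Let $h_j$ be the value of $\pi_j$ at $x_j=1$. Then
\begin{equation}\label{eq:site}
Z=Z|_{x_j=1}\,(1-h_j+h_jq^{1-x_j}),\qquad\pi_j=\frac{h_jq^{1-x_j}}{1-h_j+h_jq^{1-x_j}},
\end{equation}
and all three claims follow.

(iii) Rank is submodular, so $\mu_{\bx}(S\cup S')\mu_{\bx}(S\cap S')\ge\mu_{\bx}(S)\mu_{\bx}(S')$. By the FKG inequality~\cite{FKG}, increasing events are then positively correlated. The event that $j$ is free is decreasing. For $\bx\in(0,1)^N$, the derivative $\partial_i\pi_j$ is a positive multiple of its covariance with $\{i\in S\}$, and so is nonpositive. The boundary follows by continuity.

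(iv) Use $\rk(S)\le\rk(F^c)+|S\cap F|$ and the identity
\begin{equation}\label{eq:mgf}
\E q^{-|S\cap F|}=q^{-x(F)}
\end{equation}
for the independent set $S$ of part (i). The choices $F=\emptyset$ and $F=[N]$ give $D\ge0$.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Put $\beta_0=\delta^2/4$. For $0\le\beta\le\beta_0$, consider i.i.d.\ entries taking the values $0,\frac12,1$ with probabilities $1-t-\beta/2,\ \beta,\ t-\beta/2$. Define
\[
f(\beta,t)=\E\,\Phi/N,\qquad d(\beta,t)=f(\beta,t)-(R-t)^+\ge0.
\]
Every number in $[\beta_0,1-\beta_0]$ is the mean of such a law with $\beta=\beta_0$, and $\Phi$ is convex in each coordinate. So the expectation in the lemma is at most $Nf(\beta_0,t)$. It suffices to prove $d(\beta_0,t)\le N^{-\kappa}$.

\emph{Derivatives.} Let $\Delta_j$ denote the value at $x_j=0$ minus the value at $x_j=1$. By~\eqref{eq:site}, $g:=\Delta_0\Phi=\log_q(1+(q-1)h_0)$. It is a nonincreasing function of the other $N-1$ entries, and it is invariant under a transitive group. Set
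\[
G=\E g,\qquad M=\E[g(1-g)],\qquad I=\sum_{j\ne0}\E\,\Delta_jg.
\]
The quantities $g(1-g)$ and $h_0(1-h_0)$ agree up to constant factors. Hence transitivity and Lemma~\ref{lem:basic}(ii) give
\begin{equation}\label{eq:der}
\partial_tf=-G,\qquad\partial_tG=-I,\qquad-\partial_\beta f\gtrsim M.
\end{equation}
In particular, $d$ is nonincreasing in $\beta$. As a function of $t$, it is $1$-Lipschitz and largest at $t=R$.

Suppose that $x_j=\frac12$. Changing $x_j$ to $0$ or $1$ conditions $\mu_{\bx}$ on $j\notin S$ or $j\in S$, and both events have probability at least $\kappa$. So $h_0$ and $1-h_0$ grow by at most a constant factor, which gives $\Delta_jg\lesssim g(1-g)$ at such profiles. Lemma~\ref{lem:iso} now shows that, for $\beta\in[\beta_0/2,\beta_0]$ and $|t-R|\le\delta/2$,
\begin{equation}\label{eq:iso}
G(1-G)=M+\Var g\lesssim M+\sqrt{MI/\ln N}+IN^{-1/8}.
\end{equation}

\emph{The erasure channel.} For $\beta=0$, the function $g$ is Boolean and $\int_0^1G\,dt=f(0,0)-f(0,1)=R$. The theorem of Friedgut and Kalai~\cite{FK} says that the mean of a monotone Boolean function of $n$ variables with transitive symmetry passes between $u$ and $1-u$ in a parameter interval of length $O(\ln(1/u)/\ln n)$. The integral places this interval at $R$. Thus, for each fixed $\ell\in(0,\delta/2]$, there is a $\kappa_1=\kappa_1(\ell)\in(0,1/8]$ with
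\begin{equation}\label{eq:bdry}
d(\beta,R\pm\ell)\le d(0,R\pm\ell)\le N^{-\kappa_1}.
\end{equation}

\emph{A differential inequality.} All integrals below are over $s=t-R\in[-\ell,\ell]$. Put $b=\kappa_1\ln N$, $\xi=N^{-\kappa_1(1-\ell)}$, and
\[
\psi(s)=e^{b|s|},\qquad\psi_1(s)=\int_0^{|s|}\psi,\qquad\psi_2(s)=\int_0^{|s|}\psi_1.
\]
Then $\psi_1\le\psi/b$, $\psi_1^2\le2\psi\psi_2$ and $\psi_1\le N^{\kappa_1\ell}$. Define
\[
\Gamma(\beta)=\int d\,\psi,\qquad\Gamma_1=\int|\partial_td|\,\psi_1,\qquad\Gamma_2=\int M\psi.
\]
Integrating by parts on each side of $s=0$ and using~\eqref{eq:bdry} gives
\begin{equation}\label{eq:ibp}
\Gamma\le\Gamma_1+2\xi,\qquad\int I\psi_2\le\Gamma_1.
\end{equation}
We claim that
\begin{equation}\label{eq:bath}
\Gamma_1\le6\int G(1-G)\psi_1+2\xi.
\end{equation}
Assume $G\ge1/2$ at $s=0$, as the other case is symmetric. Let $s^*$ be the largest $s\in[0,\ell]$ with $G\ge1/2$. Outside $[0,s^*]$, we have $|\partial_td|=\min\{G,1-G\}\le2G(1-G)$. The interval $[0,s^*]$ contributes at most $\psi_2(s^*)$ to $\Gamma_1$. Since $d(\beta,R)\ge s^*/2$, the integral of $|\partial_td|$ over $[-\ell,0]$ is at least $s^*/2-N^{-\kappa_1}$. The integrand there is at most $1/2$, and $\psi_1$ increases with $|s|$. Therefore
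\[
\int_{-\ell}^0|\partial_td|\,\psi_1\ge\tfrac12\psi_2\big((s^*-2N^{-\kappa_1})^+\big)\ge\tfrac12\psi_2(s^*)-\xi,
\]
which proves~\eqref{eq:bath}.

Insert~\eqref{eq:iso} into~\eqref{eq:bath}. The Cauchy--Schwarz inequality,~\eqref{eq:ibp} and $\int I\le1$ give
\[
\Gamma_1\lesssim\Gamma_2/b+\sqrt{\Gamma_1\Gamma_2/\ln N}+\xi.
\]
Since $b\le\ln N$, it follows that $\Gamma\lesssim\Gamma_2/b+\xi$. By~\eqref{eq:der}, $-\Gamma'\gtrsim\Gamma_2$. Hence, on $[\beta_0/2,\beta_0]$,
\[
-\Gamma'\ge\kappa_2b\,(\Gamma-O(\xi)),
\]
where $\kappa_2>0$ does not depend on $\ell$. As $\Gamma(\beta_0/2)\le N^{\kappa_1\ell}$, we obtain
\[
\Gamma(\beta_0)\le N^{\kappa_1(\ell-\kappa_2\beta_0/2)}+O(\xi).
\]
The choice $\ell=\min\{\delta/2,\kappa_2\beta_0/4\}$ makes this at most $N^{-\kappa}$. Finally, the Lipschitz property gives $\min\{d(\beta_0,R),\ell\}^2\le\Gamma(\beta_0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
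Let $S\sim\mu_{\bx}$, let $\mathcal F(S)$ be its set of free positions, and put $T=\{j:\pi_j\ge1/2\}$. Both $\E|\mathcal F(S)\triangle T|$ and $\big||T|-N\bar\pi\big|$ are at most $2J$. At most $(N+1)^{4J}$ sets lie within distance $4J$ of $T$. By Markov's inequality, one of them, say $F$, satisfies
\begin{equation}\label{eq:popular}
\mu_{\bx}[\mathcal F(S)=F]\ge\tfrac12(N+1)^{-4J}.
\end{equation}
This set has the required size.

Suppose that $\mathcal F(S)=F$. Then $S\cap F$ is the set of coloops of $S$. We call the remainder $S\setminus F$, which is the union of the circuits in $S$, the \emph{core} of $S$. The closure of $S$ is $S\cup F^c$. Put $\ell(S)=\rk(F^c)-\rk(S\setminus F)$, so that
\begin{equation}\label{eq:rank}
\rk(S)=\rk(F^c)-\ell(S)+|S\cap F|.
\end{equation}

We show that $\ell(S)$ is rarely large. After contracting the core, $S\cap F$ is a basis of the closure of $S$, and $F^c\setminus S$ contains an independent set $U$ of size $\ell(S)$. For each $U'\subseteq U$, extend $U'$ to a basis using elements of $S\cap F$, and add back the core. The resulting sets $S'$ are distinct. Each has the same closure and core as $S$, and $|S'\triangle S|=2|U'|$. Since $\bx$ is soft, $w_{\bx}(S')\ge\kappa^{|U'|}w_{\bx}(S)$. So the class of sets with this closure and core has total weight at least $(1+\kappa)^{\ell(S)}w_{\bx}(S)$.

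Each class contains at most one set with $\mathcal F(S)=F$, because such a set is the union of its core and the part of $F$ in its closure. Consequently
\[
\mu_{\bx}[\mathcal F(S)=F,\ \ell(S)>\ell_0]\le(1+\kappa)^{-\ell_0}.
\]
For some $\ell_0=O(1+J\ln N)$, this is at most half the right side of~\eqref{eq:popular}. Using~\eqref{eq:rank} and~\eqref{eq:mgf}, we conclude that
\[
\tfrac14(N+1)^{-4J}Z(\bx)\le\sum_{S:\ \mathcal F(S)=F,\ \ell(S)\le\ell_0}w_{\bx}(S)\le q^{K-\rk(F^c)+\ell_0-x(F)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
We first show that every $\by$ with $\|\by-\bx\|_\infty\le2\sigma_0$ satisfies
\begin{equation}\label{eq:elliptic}
N\min\{\bar\pi(\by),1-\bar\pi(\by)\}\lesssim(J(\by)+N^{1-\gamma})\ln^2N.
\end{equation}
Let $F$ be given by Lemma~\ref{lem:cut} at $\by$, and put
\[
k=\min\{|F|,N-|F|\},\qquad E=\rk(F^c)-R|F^c|,\qquad B=R|F|-x(F).
\]
Lemma~\ref{lem:basic}(iv) at $\tilde{\bx}$ gives $(1+\delta^2/2)B-E\le N^{1-\gamma}$. Hence $B-E\le-\kappa E+N^{1-\gamma}$. Now combine Lemma~\ref{lem:cut} with $\Phi(\by)\ge0$ if $|F|\le N/2$, and with $\Phi(\by)\ge K-|\by|$ otherwise. In either case only $k$ entries of $\by$ remain in the inequality, and
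\[
0\le B-E+\big||\bx|-K\big|+2\sigma_0k+O(1+J(\by)\ln N).
\]
By Lemma~\ref{lem:rank}, $E\gtrsim k/\ln N$, which dominates $\sigma_0k$. Thus $k\lesssim(J(\by)+N^{1-\gamma})\ln^2N$, and~\eqref{eq:elliptic} follows.

Next, let $\bs$ be uniform on $\{\pm1\}^N$. For $0\le\sigma\le\sigma_0$ and $|a|\le\omega$, define
\[
\by_{\sigma,a}=\bx'+\sigma\bs+a\one,\qquad\mathcal D(\sigma)=\E\max_{|a|\le\omega}D(\by_{\sigma,a}).
\]
These profiles lie within $2\sigma_0$ of $\bx$. For any fixed center $\by$, Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:heat}
\frac d{d\sigma}\E\,\Phi(\by+\sigma\bs)=\sum_j\E[s_j\,\partial_j\Phi(\by+\sigma\bs)]\gtrsim\sigma\,\E J(\by+\sigma\bs).
\end{equation}

Write $D=\min\{\Phi,\Phi^*\}$, where $\Phi^*(\by)=\Phi(\by)-K+|\by|$. The function $\Phi$ is nonincreasing in each coordinate, and $\Phi^*$ is nondecreasing. Since $\bx$ is balanced,~\eqref{eq:heat} gives
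\[
\E\,\Phi(\by_{\sigma,\omega})\le\E\,\Phi(\bx+\sigma\bs)\le N^{1-\gamma},\qquad
\E\,\Phi^*(\by_{\sigma,-\omega})\le\E\,\Phi^*(\bx+\sigma\bs)\le2N^{1-\gamma}.
\]
By Lemma~\ref{lem:basic}(iii), $\bar\pi(\by_{\sigma,a})$ is nonincreasing in $a$. Where it is at most $1/2$, bound $D$ by $\Phi$ and integrate $\partial_a\Phi=-N\bar\pi$ up to $\omega$. Elsewhere, bound $D$ by $\Phi^*$ and integrate $\partial_a\Phi^*=N(1-\bar\pi)$ down to $-\omega$. Together with~\eqref{eq:elliptic}, this yields
\begin{equation}\label{eq:area}
\mathcal D(\sigma)\lesssim N^{1-\gamma}+\ln^2N\int_{-\omega}^\omega\E J(\by_{\sigma,a})\,da.
\end{equation}

On the other hand, $\E|\sum_js_j|\le\sqrt N$, so
\begin{equation}\label{eq:round}
\E\,\Phi(\by_{\sigma,a})\le(K-|\by_{0,a}|)^++\mathcal D(\sigma)+\sqrt N\le\Phi(\by_{0,a})+\mathcal D(\sigma)+\sqrt N.
\end{equation}
Integrate~\eqref{eq:heat} over $[0,\sigma]$ and over $a$, and compare with~\eqref{eq:round}. For some $\sigma'\in[\sigma/2,\sigma]$, the integral in~\eqref{eq:area} at $\sigma'$ is then $O(\omega\sigma^{-2}(\mathcal D(\sigma)+\sqrt N))$. Hence
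\[
\mathcal D(\sigma')\lesssim N^{1-\gamma}+\omega\sigma^{-2}(\mathcal D(\sigma)+\sqrt N)\ln^2N.
\]
Apply this five times, starting from $\mathcal D(\sigma_0)\le N$. The contraction factor is $O(N^{-\gamma/4}\ln^6N)$ each time, so we reach a $\sigma$ with $\mathcal D(\sigma)\lesssim N^{1-\gamma}$. Finally, $\Phi(\bx')\le\E\,\Phi(\by_{\sigma,0})$ by~\eqref{eq:heat}. The first inequality in~\eqref{eq:round} now gives $D(\bx')\le\mathcal D(\sigma)+\sqrt N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let the signs $s_j$ be independent, with $\PP[s_j=s]$ proportional to $q^{\omega s/2}$. Then $\E q^{-\omega s_j}=1$, and tilting by $q^{-\omega s_j}$ turns the law of $s_j$ into that of $-s_j$. Put
\[
\bx'=\bx+\omega\bs,\qquad\Sigma=\omega\sum_js_j,\qquad\nu=\E[\omega s_j]=\omega\tanh(\tfrac12\omega\ln q)\gtrsim\omega^2.
\]
Let $\mathcal E$ be the event $|\Sigma|\le(1-\epsilon)\nu N$. Hoeffding's inequality and the symmetry of $\mathcal E$ give
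\[
\E[q^{-\Sigma}1_{\mathcal E}]=\PP[\mathcal E]\le e^{-\kappa\epsilon^2\omega^2N}=e^{-\kappa N^{1-3\gamma/4}}.
\]

We have $\E\lambda(x_j')=\lambda(x_j)$. So, for each word $\bc$, the ratio $\lambda_{\bx'}(\bc)/\lambda_{\bx}(\bc)$ is the density of a product measure $\PP_{\bc}$. Under this measure, $\omega s_j$ has mean $\nu$ if $c_j=0$. If $c_j\ne0$, its mean is
\[
\frac{-\nu q^{1-x_j}-\nu}{q^{1-x_j}-1}=\nu-\frac{2\nu}{1-q^{x_j-1}}.
\]
Thus $\Sigma$ has mean $\nu N(1-2\theta_{\bx}(\bc))$. If $\epsilon\le\theta_{\bx}(\bc)\le1-\epsilon$, then $\PP_{\bc}[\mathcal E]\ge1/2$, again by Hoeffding's inequality. By Lemma~\ref{lem:cube}, the sum in~\eqref{eq:gap} is therefore at most
\[
2\,\E[Z(\bx')1_{\mathcal E}]\le e^{O(N^{1-\gamma})}\,\E[(1+q^{-\Sigma})1_{\mathcal E}]\le\exp(-N^{1-7\gamma/8}).
\]
This argument used only the bounds on $D$ and on $\big||\bx|-K\big|$. Both are invariant under duality, so~\eqref{eq:gap} also holds for $\cC^\perp$ at $\one-\bx$.

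To prove~\eqref{eq:two}, draw $S\sim\mu_{\bx}$. Then draw a uniform word $\bc\in\cC$ that vanishes on $S$ and a uniform word $\bc^\perp\in\cC^\perp$ that vanishes on $S^c$. By Lemma~\ref{lem:basic}(i), their laws are
\[
\lambda_{\bx}(\bc)/Z(\bx)\qquad\text{and}\qquad q^{K-|\bx|}\lambda_{\one-\bx}(\bc^\perp)/Z(\bx).
\]
Put $p_j=1-\lambda(x_j)$ and $p_j'=\lambda(1-x_j)$. Given $\bc$, the events $j\in S$ are independent, with probability $0$ on the support of $\bc$ and $p_j$ off it. Given $\bc^\perp$, they are independent, with probability $1$ on the support of $\bc^\perp$ and $p_j'$ off it. By~\eqref{eq:dual}, the statistic
\[
\Theta=\frac1N\sum_j\frac{p_j-1_{j\in S}}{p_j-p_j'}
\]
has bounded summands and satisfies $\E[\Theta\mid\bc]=\theta_{\bx}(\bc)$ and $\E[\Theta\mid\bc^\perp]=1-\theta_{\one-\bx}(\bc^\perp)$. Hence
\begin{equation}\label{eq:sumone}
|\theta_{\bx}(\bc)+\theta_{\one-\bx}(\bc^\perp)-1|\le1/4
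\end{equation}
except with probability $e^{-\kappa N}$.

Suppose that~\eqref{eq:sumone} holds and that neither normalized weight lies in $[\epsilon,1-\epsilon]$. Then exactly one of $\bc$ and $\bc^\perp$ is light. So the left side of~\eqref{eq:two} is at most $Z(\bx)$ times the probability that these conditions fail. Since $Z(\bx)\le e^{O(N^{1-\gamma})}$, this is at most
\[
e^{O(N^{1-\gamma})-\kappa N}+(1+q^{K-|\bx|})\exp(-N^{1-7\gamma/8})\le\exp(-N^{1-\gamma}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iid}]
(i) The profiles $\tilde{\bx}$ and $\bx+\sigma_0\bs$ are soft, with i.i.d.\ entries whose mean is within $N^{-\gamma}/2$ of $R$. By Lemma~\ref{lem:poly}, each of the three quantities that define a balanced profile has mean at most $\frac23N^{1-\gamma}$. Each changes by at most one when a single entry changes. McDiarmid's inequality bounds the failure probability by $e^{-\kappa N^{1-2\gamma}}$.

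(ii) Let $\by=(R/t)\bx$, whose entries have mean $R$. By the same argument, except with probability $e^{-\kappa N^{1-4\gamma}}$, the profile $\by$ is balanced and $\Phi(\by)\le2N^{1-2\gamma}$. For every $j$,
\[
\lambda(x_j)/\lambda(y_j)\le q^{y_j-x_j}\le e^{-\kappa N^{-\gamma}}.
\]
A word that is not light has $\theta_{\by}(\bc)>\epsilon$. The words with $\theta_{\by}(\bc)\le1-\epsilon$ are covered by~\eqref{eq:gap} at $\by$. The others have weight at least $\kappa N$, so they contribute at most $Z(\by)e^{-\kappa N^{1-\gamma}}$ to $Z(\bx)$. Since $\gamma\le1/10$, these bounds are small enough.
\end{proof}

\section{Auxiliary Results}

\begin{lemma}\label{lem:iso}
Let $\bx$ have $n$ i.i.d.\ entries in $\{0,\frac12,1\}$, with each value having probability at least $p>0$. Let $g(\bx)\in[0,1]$ be nonincreasing and invariant under a transitive group of coordinate permutations. Put $\Delta_jg=g|_{x_j=0}-g|_{x_j=1}$, and suppose that $\Delta_jg\le\Lambda g(1-g)$ wherever $x_j=\frac12$. Then, with $M=\E[g(1-g)]$ and $I=\sum_j\E\Delta_jg$,
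\[
\Var g\lesssim\sqrt{MI/\ln n}+In^{-1/8}
\]
for large $n$, where the constants depend only on $p$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $\E_j$ average over the $j$-th entry, and put $L_j=\mathrm{id}-\E_j$. The semigroup $P_s=\exp(-s\sum_jL_j)$ resamples each entry at rate one. Let $W_k$ be the squared norm of the degree-$k$ part of the Efron--Stein decomposition of $g$.

We start with a consequence of Bessel's inequality. Let $\by$ have independent entries, with every value having probability at least $p'$. The variables
\[
\xi_j=\frac{1_{y_j=0}}{\PP[y_j=0]}-\frac{1_{y_j=1}}{\PP[y_j=1]}
\]
are orthogonal, have second moment at most $2/p'$, and satisfy $\E[g(\by)\xi_j]=\E\Delta_jg(\by)$. Hence $\sum_j(\E\Delta_jg(\by))^2\le2/p'$. Taking $\by=\bx$ gives $I\lesssim\sqrt n$. Taking $\by$ to be the state of the resampling process at time $s\le1$, started from a fixed point, gives the pointwise bound $\sum_j(\Delta_jP_sg)^2\lesssim1/s$.

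\emph{High degrees.} Both $g$ and $P_sg$ are monotone, and their differences $\Delta_j$ do not depend on $x_j$. So, for $s\le1$,
\begin{align*}
\sum_j\E[L_jg\,L_jP_sg]
&\le\frac1p\sum_j\E\big[1_{x_j=1/2}\,\Delta_jg\,\Delta_jP_sg\big]\\
&\lesssim\frac1{\sqrt s}\,\E\Big[\Big(g(1-g)\sum_j\Delta_jg\Big)^{1/2}\Big]\le\sqrt{MI/s}.
\end{align*}
The left side equals $\sum_kke^{-sk}W_k$. Integrating over $0\le s\le1/k_0$ shows that, for every $k_0\ge1$,
\[
\sum_{k\ge k_0}W_k\lesssim\sqrt{MI/k_0}.
\]

\emph{Low degrees.} By hypercontractivity on finite product spaces~\cite[Ch.~10]{OD}, there is an $s_0=s_0(p)>0$ such that $\|P_{s_0}f\|_2\le\|f\|_{4/3}$ for all $f$. We have $|L_jg|\le\Delta_jg\le1$, and $\E\Delta_jg=I/n$ by symmetry. Therefore
\[
\sum_{1\le k<k_0}W_k\le e^{2s_0k_0}\sum_j\|P_{s_0}L_jg\|_2^2\le e^{2s_0k_0}\,n\,(I/n)^{3/2}\lesssim e^{2s_0k_0}In^{-1/4}.
\]
Choosing $k_0=(\ln n)/(16s_0)$ and adding the two bounds proves the lemma.
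\end{proof}

\end{document}
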